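\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mc}{\mathcal}
\newcommand{\on}{\operatorname}
\newcommand{\vac}{|0\rangle}
\newcommand{\Y}{\mathsf Y}
\newcommand{\Pol}{\mathsf P}
\newcommand{\Ut}{\widetilde U}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{Conformal Blocks of Orbifold Vertex Algebras on Algebraic Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frenkel and Szczesny attached conformal blocks to twisted modules over a
vertex algebra $V$ on a Galois cover of a curve $X$ with finite group $H$.
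Each of them is a conformal block on $X$ for the fixed point subalgebra
$V^H$. We prove the converse. If $V$ is simple and its character converges
in the unit disc, then the space of conformal blocks of $V^H$ is the direct
sum of the twisted spaces over all covers of $X$. The genus, the finite group
and the twisted modules are arbitrary, and $V$ need not be rational,
$C_2$--cofinite or self-dual. For abelian $H$ the condition on the character
is not needed.
\end{abstract}

\maketitle

\section{Introduction}

An orbifold model of conformal field theory has two descriptions
\cite{DHVW,DVVV}. Algebraically, one replaces a vertex algebra $V$ by the
subalgebra $V^H$ of invariants of a finite group. Geometrically, one keeps
$V$, allows its fields to have monodromy in $H$, and sums over all possible
monodromies.

The terms of this sum were constructed by E.~Frenkel and M.~Szczesny
\cite{FS}. Given a Galois cover $C\to X$ with group $H$, they show that
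twisted vertex operators define sections of a bundle on $X$ (Theorem 5.1 of
\cite{FS}), and they use these sections to define twisted conformal blocks.
For the Heisenberg and affine algebras they prove that a twisted block can be
recognized from the generating fields alone (Theorems 7.1 and 8.1 of
\cite{FS}). The theory has been developed further in \cite{Sz,GLZ}, and in the
affine case in \cite{Da,HK,DeM}.

Every twisted block is an ordinary conformal block of $V^H$ on $X$. For the two
descriptions to agree, the twisted blocks of different covers should be linearly
independent and should span all blocks of $V^H$. For irreducible modules at two
points of $\mathbb P^1$ this is the Schur--Weyl duality of \cite{DM,DY,MT}. The
stronger results known to us go through tensor categories. If $V$ lies in a
suitable braided tensor category of $V^H$--modules, then this category is the
equivariantization of a category of twisted modules \cite{Ki,Mc}. This
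applies to simple $C_2$--cofinite $V$ of CFT type, for which $V^H$ is now known
to be $C_2$--cofinite \cite{Mi,Ri}; see also \cite{CM,Xu}. In the rational
case, factorization \cite{DGT} then reduces dimension counts in higher genus to
genus zero. These tools are not available for a general vertex algebra, whose
conformal blocks are usually infinite-dimensional.

In this paper we show directly that the two descriptions agree. Let $V$ be a
simple conformal vertex algebra, and let $\mc F$ be a tensor product of
arbitrary twisted $V$--modules attached to points of $X$. Our main result,
Theorem~\ref{main}, is the equality
\[
\mc C_{V^H}(X,\mc F)=\bigoplus_{C}\mc C_V(C,\mc F)
\]
of subspaces of $\mc F^*$. Here $C$ runs over the $H$--covers of $X$ with the
prescribed monodromies and with framings at the marked points. Thus the
construction of \cite{FS} produces every conformal block of the orbifold
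exactly once. When $H$ is abelian there is no further hypothesis. For general
$H$ we assume that $\sum_n \dim V_n\,q^n$ converges for $|q|<1$. This holds
whenever $V$ is strongly generated by finitely many vectors of positive degree.
We do not know whether this assumption can be removed.

The difficulty is that a block of $V^H$ determines the correlation functions of
the fields of $V$ only as formal series along diagonals. We show that these
series satisfy linear differential equations in each variable. An invariant
group of fields can be moved along the curve, and by the Riemann--Roch theorem
this lowers the order of the derivatives it carries. At the cost of adding
$O(\log N)$ fields we remove almost all of $N$ derivatives, and a dimension count
then gives the equation. Once the series have been continued analytically, we
decompose them according to their monodromy.

We use several ideas from elsewhere. Identity \eqref{fogarty} comes from the
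proof of Noether's bound due to Fogarty and Benson \cite{Fo}, and
\eqref{galois} is modeled on the Galois theory of rings \cite{CHR}. Products of
vertex operators, taken modulo modes of invariant vectors, are used in
\cite{FG} to prove that $V^H$ is $C_2$--cofinite. The projectors of
Section~\ref{decomp} are analogous to the excursion operators of V.~Lafforgue
\cite{La}.

Finally, we combine our theorem with that of \cite{FS} to compute the conformal
blocks of the even part of the Heisenberg vertex algebra in every genus.

\section{Vertex algebras and invariants}

\subsection{Vertex algebras and modules}

Throughout, $V=\bigoplus_{n\ge0}V_n$ is a simple conformal vertex algebra with
$\dim V_n<\infty$, and $H$ is a group of conformal automorphisms of $V$ of finite
order $d>1$. Twisted modules are defined as in \cite{Li,FS}. We impose no grading
on them and no condition on the action of $L_0$. The growth condition mentioned
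above is
\begin{equation}\label{growth}
\dim V_n\le e^{o(n)}.
\end{equation}

For homogeneous $a_1,\dots,a_k$ and an even integer $\ell\ge 2\max\deg a_i$,
locality gives
\begin{equation}\label{Z}
Z(u)=\prod_{i<j}(u_i-u_j)^\ell\; Y(a_1,u_1)\cdots Y(a_k,u_k)\vac\in
V[[u_1,\dots,u_k]].
\end{equation}
A vector $a_{1(n_1)}\cdots a_{k(n_k)}\vac$ of degree $\Delta$ is a linear
combination of Taylor coefficients of $Z(u)$ of order at most $\Delta+\ell k^2$.
If $n_k=-1$, we may put $u_k=0$ here.

Simplicity enters through two standard facts. If $a,b\neq0$, then
$Y(a,z)b\ne0$ (\cite{DL}, Ch.~11), and the vectors $c_{(n)}b$ with $c\in V$,
$n\in\Z$, span $V$ (see \cite{DM}). Hence for any nonzero homogeneous
$a_1,\dots,a_k$ there is a finite expression
\begin{equation}\label{unit}
\vac=\sum_\nu c_{\nu(j_\nu)}\,a_{1(n_1)}\cdots a_{k-1(n_{k-1})}\,a_k
\end{equation}
with homogeneous $c_\nu\in V$.

\subsection{Invariant tensors}

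Consider a tensor product of representations of $H$. For a set $S$ of factors,
let $h_S$ denote the action of $h\in H$ on the factors in $S$, and let $I_S$ be
the space of tensors fixed by all $h_S$.

Suppose first that there are $d$ factors, indexed by $g\in H$. Then
\begin{equation}\label{fogarty}
\sum_{h\in H}\ \bigotimes_{g\in H}(a_g-hg\,a_g)=0,
\end{equation}
since the factor $g=h^{-1}$ vanishes. Expanding this, we see that every tensor
with $d$ factors lies in $\sum_{S\ne\varnothing}I_S$.

Next, for each $g\ne1$ choose a homogeneous $e_g\in V$ with $ge_g\ne e_g$, and set
\[
\kappa(h)=\bigotimes_{g\ne1}(he_g-ge_g)=\sum_S h_S\kappa_S,\qquad
\kappa=\kappa(1)\neq0 .
\]
Here $\kappa_S$ has the factor $e_g$ for $g\in S$ and $-ge_g$ for $g\notin S$. We
have $\kappa(h)=0$ for $h\ne1$. Therefore, giving an additional factor $a$ the
index $0$,
\begin{equation}\label{galois}
a\otimes\kappa=\sum_h ha\otimes\kappa(h)
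=\sum_S\sum_h h_{S\cup\{0\}}(a\otimes\kappa_S)\ \in\ \sum_{S\ni0}I_S .
\end{equation}

Attach a variable $p_s$ to each factor and put $p_S=\sum_{s\in S}p_s$. Later
$p_s$ will act as a derivative.

\begin{lemma}\label{null}
There are $\eta>0$ and $J_0\ge1$, depending only on $d$, such that
\[
f^J\otimes\tau\in\sum_{S\neq\varnothing}p_S^{\lceil\eta J\rceil}\,\C[p]\otimes I_S
\qquad\text{for all } J\ge J_0
\]
in each of the following cases.
\begin{enumerate}
\item[(a)] $\tau$ is any tensor with $2d$ factors, and $f=p_1\cdots p_{2d}$.
\item[(b)] $\tau=a\otimes\tau_1\otimes\dots\otimes\tau_{2d}$ and $f=p_0$, where
each $\tau_j$ has fewer than $d$ factors and
$a\otimes\tau_j\in\sum_{S\ni0}I_S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the following collections $\mc S$ of sets: all nonempty subsets of a
given set of $d$ factors, and, in case (b), all sets $\{0\}\cup S$ with $S$ a set
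of factors of a given $\tau_j$. For each of these collections
$\tau\in\sum_{S\in\mc S}I_S$. Put $Q_{\mc S}=\prod_{S\in\mc S}p_S$. Then
$Q_{\mc S}^{\,j}\otimes\tau\in\sum_S p_S^j\,\C[p]\otimes I_S$ for all $j$.

We claim that at any point $p$ with $f(p)\ne0$ some $Q_{\mc S}$ is nonzero. The
set $\C^\times$ is a union of two half-open half-planes, each closed under
addition. If $p$ has at least $2d$ nonzero coordinates, then $d$ of them lie in
one half-plane, and the corresponding $Q_{\mc S}$ is nonzero. Otherwise we are in
case (b), and all coordinates belonging to some $\tau_j$ vanish. The
corresponding $Q_{\mc S}(p)$ is then a power of $p_0$.

By the Nullstellensatz, some power $f^e$ lies in the ideal generated by the
$Q_{\mc S}$. If there are $e'$ collections, then $f^{ee'j}$ lies in the ideal
generated by the $Q_{\mc S}^{\,j}$. The lemma follows.
\end{proof}

We always take these decompositions to be homogeneous in $p$.

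\section{Conformal blocks}

\subsection{Framed covers and the main theorem}

Let $X$ be a connected smooth projective curve, and let $x_1,\dots,x_m$,
$m\geq 1$, be distinct points with local coordinates $\xi_i$. Put
$U=X\setminus\{x_i\}$. Fix elements $g_i\in H$ and $g_i$--twisted $V$--modules
$M_i$, and let $\mc F=\bigotimes_i M_i$. Each $M_i$ is an untwisted
$V^H$--module, so we have the space of conformal blocks
$\mc C_{V^H}(X,\mc F)\subset\mc F^*$ of \cite{FBZ}.

\begin{definition}
A \emph{framed cover} consists of the following data:
\begin{enumerate}
\item a smooth projective curve $C$, possibly disconnected, with an action of $H$
and an identification $C/H=X$, such that the action is free over $U$;
\item for each $i$, a point of $C$ over $x_i$ with monodromy generator $g_i$, in
the sense of \cite{FS}, Sect.~5.3, and a root of $\xi_i$ which is a coordinate at
this point.
\end{enumerate}
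We denote by $\on{Cov}$ the finite set of isomorphism classes of framed covers.
\end{definition}

Let $C\in\on{Cov}$. By Theorem 5.1 of \cite{FS}, a functional $\phi\in\mc F^*$
and a vector of $\mc F$ give $H$--invariant sections of the dual vertex algebra
bundle on the punctured discs over the $x_i$. The space
$\mc C_V(C,\mc F)$ of twisted conformal blocks consists of those $\phi$ for which
these sections always extend to one invariant section, regular over $U$
(\cite{FS}, Sect.~6). Since coordinates have been fixed, this definition makes
sense for all twisted modules. Evaluating the sections on $V^H$, we see that
$\mc C_V(C,\mc F)\subset\mc C_{V^H}(X,\mc F)$.

\begin{theorem}\label{main}
Let $V$ be simple. Suppose that $V$ satisfies \eqref{growth} or that $H$ is
abelian. Then
\[
\mc C_{V^H}(X,\mc F)=\bigoplus_{C\in\on{Cov}}\mc C_V(C,\mc F).
\]
Equivalently, the natural map from the space of coinvariants of $V^H$ to the
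direct sum of the spaces of twisted coinvariants is an isomorphism.
\end{theorem}

The proof will be completed in Section~\ref{decomp}.

\subsection{A global coordinate}

We use propagation of vacua: if the vacuum module is inserted at an additional
unramified point, then restriction to the vacuum vector is an isomorphism of
spaces of conformal blocks. See \cite{FBZ}, Ch.~10, and \cite{Sz,GLZ} for the
twisted case.

It suffices to prove the theorem after adding a marked point carrying the module
$V$. Indeed, $H$ acts on this extra factor, and the invariants in
$\mc C_{V^H}(X,\mc F\otimes V)$ form the space
$\mc C_{V^H}(X,\mc F\otimes V^H)\cong\mc C_{V^H}(X,\mc F)$. On the other side of
the formula, $H$ permutes the summands freely by changing the framing at the new
point. The orbit corresponding to $C$ contributes $\mc C_V(C,\mc F)$ to the
invariants.

We may therefore assume that there is a function $z\in\C[U]$ such that $dz$ has
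no zeros on $U$. We use $z$ to trivialize the vertex algebra bundles. At $y\in U$
we take the local variable $t=z-z(y)$ and write $\Y(a,t)=Y(a,t)$. At $x_i$ we
take $t=\xi_i^{1/d}$, and we write $\Y(a,t)\colon M_i\to M_i((t))$ for the
twisted vertex operator expressed in our trivialization. At every point the
operators $\Y(a,t)$ and $\Y(b,t')$ commute after multiplication by
$(z(t)-z(t'))^{\deg a+\deg b}$. Their product, expanded along $t=t'$ in the
variable $u=z(t)-z(t')$, is $\Y(Y(a,u)b,t')$.

\section{Correlation series}

Fix $\phi\in\mc C_{V^H}(X,\mc F)$ and $v=\bigotimes_i v_i\in\mc F$. Using
propagation of vacua and the averaging projection $V\to V^H$, we extend $\phi$ to
a block of $V^H$ with copies of $V$ inserted at any finite set of points of $U$.

We also fix a finite-dimensional graded $H$--stable subspace $E\subset V$, and an
even $\ell>0$ which is at least twice the largest degree in $E$. We will use
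\eqref{unit} for the factors of $\kappa^{\otimes 2d}$, and for one more tensor
when $H$ is abelian (Section~\ref{abelian}). We require $E$ to contain all the
vectors in these expressions. The letter $c$ stands for positive constants
depending on the data fixed so far.

Place vectors $a_1,\dots,a_k\in E$ at points $y_1,\dots,y_k\in X$, which need not
be distinct. Let $t_j$ be a copy of the local variable at $y_j$, and let
$z_j=z(t_j)$. For $\tau=a_1\otimes\dots\otimes a_k$ put
\[
\Psi(\tau)=\prod_{i<j}(z_i-z_j)^\ell\;
\big\langle\phi,\ \Y(a_1,t_1)\cdots\Y(a_k,t_k)\,
(v\otimes\vac\otimes\dots\otimes\vac)\big\rangle,
\]
where $\Y(a_j,t_j)$ acts on the module at $y_j$. By locality, the order of the
operators is irrelevant. Letting the $j$th one act first, we see that
$\Psi(\tau)$ is a power series in $t_j$ if $y_j\in U$, and has a pole of order at
most $ck$ in $t_j$ otherwise.

The same bound holds before $\phi$ is applied, and $\partial/\partial z$ raises
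the order of a pole by at most $c$. By the remark following \eqref{Z} we obtain:
\begin{equation}\label{pole}
\parbox{0.85\textwidth}{if $b\in V_\Delta$ is a combination of products of at
most $k$ modes of vectors of $E$ applied to $\vac$, then $\Y(b,t)v_i$ has a pole
of order at most $c(\Delta+k^2)$.}
\end{equation}

\subsection{Moving an invariant group of fields}

\begin{lemma}\label{move}
Let $\tau\in I_S\subset E^{\otimes k}$ and $s_0\in S$. Fix the positions of the
factors outside $S$, and place all factors in $S$ at one point $y\in X$. Expand
$\Psi(\tau)$ in the variables $u_s=z_s-z_{s_0}$, $s\in S\setminus\{s_0\}$, and
$t_j$, $j\notin S$. Then the coefficient of $u^\alpha t^\beta$ is the expansion
at $y$ of a function $\psi_{\alpha\beta}\in\C[U]$ which does not depend on $y$.
Its poles have order at most $c(|\alpha|+k|S|)$.
\end{lemma}

\begin{proof}
The fields in $S$, together with their mutual factors $(z_i-z_j)^\ell$, combine
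to give operators $\Y(Z(u),t_{s_0})$. Since $\tau\in I_S$, the coefficients of
the series $Z(u)$ which occur may be taken in $V^H$. So the coefficient in
question is a finite sum of polynomials in $z$ multiplied by series
$\langle\phi,\Y(b,t_{s_0})w\rangle$, where $b\in V^H$ and the vector $w$ do not
depend on $y$. By the definition of a conformal block, these series are
expansions of a single rational function on $X$. The sum is regular on $U$
because $\Psi(\tau)$ is a power series in the $t_s$, $s\in S$, whenever $y\in U$.
Taking $y=x_i$ and using the pole bounds above gives the last assertion.
\end{proof}

\subsection{Inserting the vacuum}

\begin{lemma}\label{insert}
Let $\tau'$ be a nonzero product of homogeneous vectors. Suppose that they, and
the corresponding vectors $c_\nu$ in \eqref{unit}, lie in $E$. Then for
$\tau\in E^{\otimes k}$ and $y\in X$ we have
\[
\Psi(\tau)=\sum_\nu\Lambda_\nu\big(D'\cdot\Psi(\tau\otimes c_\nu\otimes\tau')\big),
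\]
with the new factors placed at $y$. Here $D'$ is a polynomial in all the $z_j$,
of degree at most $c$ in each of $z_1,\dots,z_k$, and $\Lambda_\nu$ takes a
finite linear combination of coefficients in the new variables. If $y\in U$,
these coefficients have order at most $ck$.
\end{lemma}

\begin{proof}
Let $t$ be the last new variable, and write the new $z_s$ as $z(t)+u_s$. Let
$Z_\nu(u)$ be the series \eqref{Z} for $c_\nu\otimes\tau'$. By \eqref{unit},
$\vac=\sum_\nu\lambda_\nu Z_\nu$, where each $\lambda_\nu$ is a combination of
Taylor coefficients in $u$ of order less than some fixed $K$.

The factor of $\Psi(\tau\otimes c_\nu\otimes\tau')$ which links the old and the
new variables is
\[
D=\prod_{s}\prod_{j\le k}(z(t)+u_s-z_j)^\ell .
\]
Let $D_0=D|_{u=0}$ and define $D'$ by $DD'=D_0^K-(D_0-D)^K$. Then $DD'$ agrees
with $D_0^K$ up to terms of order $K$ in $u$. Hence
\[
\sum_\nu\lambda_\nu\big(D'\cdot\Psi(\tau\otimes c_\nu\otimes\tau')\big)
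=D_0^K\,\Psi(\tau).
\]
Now $D_0^K$ is a monic polynomial in $z(t)$ of degree at most $ck$, and
$\Psi(\tau)$ does not involve $t$. It remains to extract the leading coefficient.
\end{proof}

\section{The rank estimate}

Place a vector $a\in E$ at a point $y_0\in U$. Place a fixed list of further
vectors of $E$, which we call \emph{passive}, at $y_0$ or at marked points. Let
$\mc O$ be the ring of series in the passive variables; it is an integral domain.
Write the resulting series $\Psi$ as $\sum_{j\ge0}\Psi_jt^j$, where $t$ is the
variable of $a$ and $\Psi_j\in\mc O$.

\begin{proposition}\label{rank}
Under the hypotheses of Theorem~\ref{main}, the span over $\C$ of
$\Psi_0,\dots,\Psi_N$ has dimension $o(N)$.
\end{proposition}

The rest of this section is devoted to the proof. We denote by $w_l$ the values
$z(t_l)$ of the passive variables, and by $\Pol_e\subset\mc O$ the space of
polynomials of degree at most $e$ in the $w_l$.

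\subsection{Lowering the order}

Choose a set $R\subset U$ of $r$ points containing $y_0$, with $r$ large. In
addition to the passive vectors, place the factors of a tensor
$\tau\in E^{\otimes n}$ at points of $R$. We call these factors \emph{active}.
For $q\in\C[p_1,\dots,p_n]$ let $[q\otimes\tau]\in\mc O$ be the result of
applying $q(\partial_{t_1},\dots,\partial_{t_n})$ to $\Psi$ and setting the
active variables to zero. We call $\deg q$ its \emph{order}. If $q=p^\alpha$, we
call $\alpha_s$ the order of the $s$th factor. Let $T(n,N)\subset\mc O$ be the
span of all such elements with at most $n$ active factors, placed anywhere in
$R$, and of order at most $N$. Then $\Psi_j\in T(1,N)$ for $j\le N$.

Let $\tau\in I_S$, where $S$ consists of at most $2d^2$ active factors placed at
one point. The function $\psi_{\alpha\beta}$ of Lemma~\ref{move} has at most
$c_0(|\alpha|+n)$ poles in total, with $c_0$ independent of $R$ and $\beta$. Put
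$\ep=c_0/r$. A function with this pole bound is determined by its Taylor
coefficients of order at most $\ep(|\alpha|+n)$ at the points of $R$. Each of its
other Taylor coefficients is a linear combination of these, with coefficients
independent of the function. Since $p_S$ acts as the derivative of
$\psi_{\alpha\beta}$, we obtain the following rule:
\begin{equation}\label{rule}
\parbox{0.85\textwidth}{if $q$ has degree at most $L$ in the variables $p_s$,
$s\in S$, then for every $j$ the element $[p_S^jq\otimes\tau]$ is a combination
of elements $[q'\otimes\tau]$ of order at most $\deg q+\ep(L+n)$, with $S$ placed
at various points of $R$.}
\end{equation}
We take $r$ so large that $\ep(4d+1)\le\eta/2$. One more lower bound for $r$ will
be imposed in Lemma~\ref{count}.

Call $[p^\alpha\otimes\tau]$ \emph{sparse} if, for each point of $R$ and each
power of two $J\ge n+J_0$, fewer than $2d$ factors at this point have order in
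$[J,2J)$. If this condition fails, we apply Lemma~\ref{null}(a) to $2d$ such
factors and then \eqref{rule} with $L=4dJ$. The order drops by at least
$\eta J-\ep(4dJ+n)>0$. By induction, $T(n,N)$ is spanned by sparse elements of
order at most $N$.

If the largest order of a factor in a sparse element is $J$, then summing over
the dyadic intervals gives
\begin{equation}\label{sparse}
|\alpha|\le 2n(n+J_0)+8drJ .
\end{equation}

\begin{lemma}\label{contract}
There are constants $\theta<1$ and $c_1$ such that
\[
T(n,N)\subset\Pol_{c_1}\cdot T(n+c_1,\theta N)\qquad\text{whenever }N\ge c_1n^2 .
\]
\end{lemma}

\begin{proof}
It suffices to treat a sparse element of order between $N/2$ and $N$. When $c_1$
is large, \eqref{sparse} shows that it has a factor of order $J\ge N/(32dr)$. Give
this factor the index $0$, and apply Lemma~\ref{insert} at its position, with
$\tau'=\kappa^{\otimes2d}$. We obtain a combination, with coefficients in
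$\Pol_c$, of elements with a bounded number of new factors. The new factors have
total order at most $cn$. The orders of the old factors have not increased, and
the factor $0$ has order at least $J-c$.

By \eqref{galois}, Lemma~\ref{null}(b) applies to the factor $0$ together with
$\kappa^{\otimes 2d}$. After applying it, we use \eqref{rule} with $L=J+cn$. The
order of each resulting element is at most
\[
N+cn-\eta(J-c)+\ep(J+cn)\le N-\frac{\eta N}{64dr}+c'n ,
\]
where $c'$ is another constant. This is at most $\theta N$ for suitable $\theta$
and $c_1$.
\end{proof}

Starting from $T(1,N)$, we apply the lemma as long as its hypothesis holds. This
takes $O(\log N)$ steps, and so
\begin{equation}\label{log}
T(1,N)\subset\Pol_{n}\cdot T(n,c_1n^2)\qquad\text{for some } n\le c\log N .
\end{equation}

\subsection{Counting the remaining coefficients}

\begin{lemma}\label{count}
If $V$ satisfies \eqref{growth}, then $\dim T(n,c_1n^2)\le e^{o(n)}$.
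\end{lemma}

\begin{proof}
Let $E_k$ be the span of the vectors
$a_{1(n_1)}\cdots a_{i-1(n_{i-1})}a_i$ with $i\le k$, all $a_j\in E$ and all
$n_j\ge0$. It is graded and $H$--stable, and it lies in degrees at most $\ell k$.
Hence $\dim E_k\le e^{o(k)}$. The commutator formula gives
$(E_k)_{(j)}E_{k'}\subset E_{k+k'}$ for $j\ge0$. Choose a homogeneous basis of
$\bigcup_kE_k$ adapted to this filtration. The \emph{size} of a basis vector is
the least $k$ for which it lies in $E_k$.

A \emph{monomial} is a vector of $V^{\otimes R}$ obtained from the vacuum by a
product of operators $s_{(-1-j)}$, each acting at some point of $R$, where $s$ is
a basis vector and $j\ge0$. Its size is the sum of the sizes of its factors. By
the commutator formula, the monomials of size at most $n$ span the same space as
the products of at most $n$ modes of vectors of $E$ applied to the vacuum.
Reordering a monomial changes it by \emph{shorter terms}, that is, by monomials
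with fewer factors, the same degree and no larger size. So we may keep the
factors in a fixed order.

For $\mu\in V^{\otimes R}$, let $\{\mu\}$ be the series $\Psi$ for the passive
vectors alone, computed with $\mu$ in place of the vacuum. It lies in the
fraction field of $\mc O$. By construction, $T(n,c_1n^2)$ is contained in the sum
of the spaces $\Pol_{cn}\{\mu\}$, where $\mu$ runs over the monomials of size at
most $n$ and degree at most $cn^2$. We consider only such monomials.

Call a factor $s_{(-1-j)}$ of size $k$ \emph{heavy} if $j\ge k^2+2J_0$. Call a
monomial \emph{reduced} if, for each point of $R$ and each power of two $J$, it
has fewer than $2d$ heavy factors at this point with $j\in[J,2J)$.

Suppose that $\mu$ has $2d$ such factors at a point $y$. Modulo shorter terms we
may identify $j!\,s_{(-1-j)}$ with $p^j\otimes s$. Then $p_S$ acts as the
translation operator on the product of the factors in $S$. By
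Lemma~\ref{null}(a), $\mu$ is congruent modulo shorter terms to a combination of
vectors $b_{(-1-j)}\mu'$ of the same degree, with $j=\lceil\eta J\rceil$. Here
$b\in V^H$ acts at $y$, and the sizes of $b$ and $\mu'$ add up to at most $n$.
Since the factors are heavy, $b$ has size at most $2d\sqrt{2J}$ and degree at
most $cJ$. By \eqref{pole}, $\Y(b,t)v_i$ has a pole of order at most $cJ$. These
two constants do not depend on $r$.

Put $K=\deg b+\ell$. If $r$ is large enough, independently of $J$, the
Riemann--Roch theorem provides a rational function $\psi$ on $X$ with the
following properties. It has a pole of order exactly $j+1$ at $y$, poles of order
at most $j$ at the other points of $R$, and no further poles. At each $x_i$ it
vanishes to an order $O(J)$ so high that $\omega\,\Y(b,t)v_i$ is regular, where
\[
\omega=\psi\prod_l(z-w_l)^K\,dz .
\]
By locality, the operators $\on{Res}\,\omega\,\Y(b,t)$ commute with the passive
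fields, and at $x_i$ they annihilate $v_i$. Their sum over all points is
annihilated by $\phi$, by the residue theorem. Put
$f_y=\prod_l(z(y)-w_l)\neq0$. We conclude that $f_y^K\{b_{(-1-j)}\mu'\}$ is a
combination, with coefficients in $\Pol_{cJ}$, of elements $\{b_{(i)}\mu'\}$ with
$i\ge-j$, where $b$ acts at various points of $R$. These vectors have smaller
degree than $\mu$.

We now argue by induction on the degree, and for a fixed degree on the number of
factors. The degree drops at most $cn^2$ times, and always $J,K\le cn^2$. Thus,
after multiplication by one common power of $\prod_{y\in R}f_y$, every $\{\mu\}$
lies in the sum of the spaces $\Pol_{cn^4}\{\mu''\}$ with $\mu''$ reduced. The
dimension of $\Pol_{cn^4}$ is polynomial in $n$, so it remains to count the
reduced monomials.

The collections of factors which are not heavy, counted by size, are bounded by
the coefficients of
\[
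\prod_{k\ge1}(1-q^k)^{-r(k^2+2J_0)\dim E_k}.
\]
This product converges for $|q|<1$, so there are at most $e^{o(n)}$ such
collections of size at most $n$. A reduced monomial has $O(\log n)$ heavy
factors. Their positions, indices $j$ and sizes $k_i$ can be chosen in
$e^{O(\log^2n)}$ ways. For each $\delta>0$ we have
$\dim E_k\le c_\delta e^{\delta k}$, so the basis vectors can then be chosen in
at most $\prod_i\dim E_{k_i}\le c_\delta^{O(\log n)}e^{\delta n}$ ways. This
proves the lemma.
\end{proof}

Together with \eqref{log}, the lemma gives $\dim T(1,N)\le N^{o(1)}$. This proves
Proposition~\ref{rank} under the assumption \eqref{growth}.

\subsection{Abelian groups}\label{abelian}

Now let $H$ be abelian, and drop the assumption \eqref{growth}. We may take $a$
to be an eigenvector of $H$. The characters of $H$ which occur in $V$ separate
the elements of $H$. They are closed under products because $V$ is simple, so all
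characters occur. Let $\tau'$ be a product of homogeneous eigenvectors, one for
each character, and apply Lemma~\ref{insert} with this tensor $B$ times at $y_0$.
The number $B$ will be chosen below.

We find that all the $\Psi_j$ lie in $\Pol_e\cdot T'$ for some $e$. Here $T'$ is
spanned by the elements $[q\otimes\tau]$ with $\tau$ in a fixed finite set of
products of eigenvectors. Each such $\tau$ has a fixed number $n$ of factors,
including at least $B$ of each character. For such a tensor the decompositions in
Lemma~\ref{null} can be taken to involve only multiples of $\tau$, because the
factors span one-dimensional representations. So $T'$ is spanned by sparse
elements with the same tensors. We show that $T'$ is finite-dimensional.

Consider a sparse element of large order $N$. By \eqref{sparse} it has a factor
of order $J\ge N/(32dr)$, with character $\chi$ and position $y$, say. At most
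$B/2$ factors have order greater than $2N/B$. Hence, if $B\ge4dr+2$, there are
$2d$ other factors of character $\chi^{-1}$ and of order at most $2N/B$ which are
placed at one point. They form a set $S$ with $\tau\in I_S$.

The function $\psi_{\alpha\beta}$ for this set is determined by its Taylor
coefficients of order at most $c_0(|\alpha|+n)$ at the single point $y$. So we
can move $S$ to $y$, after which its factors have total order at most
$c(N/B+n)$, with $c$ independent of $B$. Now apply Lemma~\ref{null}(b), taking
for the $\tau_j$ the factors in $S$, and then \eqref{rule}. The order becomes at
most
\[
N-\eta J/2+c(N/B+n).
\]
If we choose first $B$ and then $N$ large, this is less than $N$. Thus $T'$ is
spanned by elements of bounded order. This completes the proof of
Proposition~\ref{rank}. \qed

\section{Analytic continuation}

Let $\Ut$ be the universal cover of $U$ and $\Pi$ its group of deck
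transformations. For each $i$ fix a sector at $x_i$, a lift of it to $\Ut$, and a
branch of $t$ on it. Let $\mc R$ be the algebra of holomorphic functions on $\Ut$
all of whose branches at each $x_i$ are meromorphic in $t$. Expansion in the
$i$th sector embeds $\mc R$ into $\C((t))$.

\begin{proposition}\label{continue}
Let all factors of $\tau\in E^{\otimes k}$ be placed at marked points. Then
$\Psi(\tau)$ is the expansion of an element of the algebraic tensor product
$\mc R^{\otimes k}$.
\end{proposition}

\begin{proof}
Say that a series is \emph{finite in $t_1$} if its coefficients with respect to
all the other variables span a finite-dimensional subspace of $\mc R$. A series
which is finite in each variable lies in $\mc R^{\otimes k}$. By symmetry, it is
enough to show that $\Psi(\tau)$ is finite in $t_1$. This property is preserved
by sums, by multiplication by polynomials in the $z_j$, and by taking
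coefficients in the other variables. By Lemma~\ref{insert} and \eqref{galois}, we
may therefore assume that $\tau\in I_S$, where $1\in S$ and all factors in $S$
are placed at one point.

Let this point vary, and denote by $\Psi^y$ the series obtained when it is
$y\in X$. Apply Lemma~\ref{move} with $s_0=1$, and form
\[
F=\sum_{\alpha,\beta}\psi_{\alpha\beta}\,u^\alpha t^\beta ,
\]
a series with coefficients in $\C[U]$. The derivative in $z_1$, with the other
$z_s$ fixed, acts on such series as
$\partial=\partial_z-\sum_s\partial_{u_s}$.

The value of $\partial^jF/j!$ at $y_0\in U$ is the coefficient of $t_1^j$ in
$\Psi^{y_0}$. Writing $\tau$ as a sum of decomposable tensors and applying
Proposition~\ref{rank}, we see that for each $y_0$ there is an $N$ such that the
values of $F,\partial F,\dots,\partial^NF$ at $y_0$ are linearly dependent. Since
$U$ is uncountable, one $N$ works for infinitely many $y_0$. So all maximal
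minors of the matrix of coefficients of these series vanish identically, and the
series are dependent over $\C(X)$. Let $\mc D$ be the monic operator in
$\C(X)[\partial]$ of least order $e$ which annihilates $F$.

Fix $y\in X$. Expansion along the diagonal is injective and commutes with
differential operators in $t_1$. Hence $\mc D\Psi^y=0$. The coefficients of
$\Psi^y$ with respect to the other variables thus span a space
$W_y\subset\C((t_1))$ of solutions of $\mc D$. The Wronskian of a basis of $W_y$
gives an operator of order $\dim W_y$ over $\C((t_1))$ which annihilates
$\Psi^y$. But $F,\dots,\partial^{e-1}F$ remain independent over $\C((t_1))$,
because a nonzero minor remains nonzero. Therefore $\dim W_y=e$.

So $\mc D$ has a full set of formal Laurent solutions at every point of $X$, and
at points of $U$ these are power series. By the Wronskian formula for its
coefficients, $\mc D$ satisfies the Fuchs condition at every point. Hence all
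these formal solutions converge. It follows that the solutions of $\mc D$
continue holomorphically to $\Ut$ and belong to $\mc R$. In particular
$W_{x_i}\subset\mc R$, as required.
\end{proof}

\section{Decomposition by monodromy}\label{decomp}

\subsection{Systems of correlation functions}

A \emph{sheet} is a pair $\sigma=(i,\gamma)$ with $1\le i\le m$ and
$\gamma\in\Pi$. Given $a_j\in V$ and sheets $\sigma_j=(i_j,\gamma_j)$, choose $E$
containing the $a_j$ and place $a_j$ at $x_{i_j}$. Define
\[
\big\langle a_1^{\sigma_1}(\zeta_1)\cdots a_k^{\sigma_k}(\zeta_k)\big\rangle_v,
\qquad \zeta_j\in\Ut,
\]
to be the value of $\Psi(a_1\otimes\dots\otimes a_k)/\prod_{i<j}(z_i-z_j)^\ell$
at $(\gamma_1\zeta_1,\dots,\gamma_k\zeta_k)$. This meromorphic function does not
depend on $E$ or $\ell$. It is linear in $v$ and in each $a_j$, and it is
symmetric in the fields. For $k=0$ it equals $\phi(v)$. We write $\tau^\sigma$
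for a tensor all of whose factors are on the sheet $\sigma$, each with its own
variable. These functions have the following properties.
\begin{enumerate}
\item After multiplication by a power of $\prod_{i<j}(z_i-z_j)$, each of them
lies in $\mc R^{\otimes k}$.
\item The expansion of $a^\sigma(\zeta)b^\sigma(\zeta')$ along $\zeta=\zeta'$ is
$(Y(a,z-z')b)^\sigma(\zeta')$, and the field $\vac^\sigma$ may be omitted.
\item If $\tau$ is $H$--invariant, then $\tau^\sigma$ does not depend on $\sigma$.
\item The expansion of $a^{(i,1)}(\zeta)$ in the $i$th sector is obtained by
applying $\Y(a,t)$ to the $i$th factor of $v$.
\end{enumerate}
Here and below, an identity between fields is understood to hold inside all
correlation functions, with arbitrary further fields and arbitrary $v$. Property
(1) is Proposition~\ref{continue}. Properties (2) and (4) hold for the series
$\Psi$ and persist under continuation. For (3), Lemma~\ref{move} shows that the
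coefficients of the expansion of $\tau^\sigma$ along its diagonal are
single-valued in the remaining variable $z_{s_0}$ and do not depend on $i$. This
expansion determines the function.

Any multilinear symmetric collection of functions satisfying (1)--(4) will be
called a \emph{system}. We note two consequences of (2).

First, an identity $\sum_\nu(h_\nu a)^{\sigma_\nu}(\zeta)\,A_\nu=0$ which holds
for all $a\in V$ remains true with any tensor in place of $a$. Here
$h_\nu\in H$, and the $A_\nu$ are fixed combinations of products of other fields
or of their Laurent coefficients. To see this, expand along the diagonal.

Second, formula \eqref{unit} for the factors of $\kappa$ gives, for every sheet
$\sigma$ and every $\zeta_0\in\Ut$,
\begin{equation}\label{one}
\sum_\nu\rho_\nu\big(c_\nu^\sigma\,\kappa^\sigma\big)=1 .
\end{equation}
Here $\rho_\nu$ extracts a coefficient of the iterated Laurent expansion in the
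variables of $c_\nu\otimes\kappa$, with the last variable placed at $\zeta_0$.
This operation is defined on any function of these variables whose only poles
near $\zeta_0$ lie on the diagonals.

Let $o=(1,1)$ be the base sheet.

\begin{lemma}\label{dedekind}
Suppose that in some system $\sum_{h\in H}(ha)^o(\zeta)\,A_h=0$ for all $a\in V$.
Then $A_h=0$ for every $h$.
\end{lemma}

\begin{proof}
The identity extends to tensors. Apply it to the factors of $\kappa_S$ which
belong to $S$, treating the remaining factors as further fields. Summing over $S$,
we get $\sum_h\kappa(h)^oA_h=0$, that is, $\kappa^oA_1=0$. By \eqref{one} at a
generic point, $A_1=0$. For the other $A_h$, replace $a$ by $h^{-1}a$.
\end{proof}

\begin{lemma}\label{proj}
For each sheet $\sigma$ there are linear operators $P_h^\sigma$, $h\in H$, on the
space of systems, with $\sum_hP^\sigma_h=1$ and the following properties.
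\begin{enumerate}
\item[(a)] In $P^\sigma_h\Phi$ we have $a^\sigma=(ha)^o$ for all $a\in V$.
\item[(b)] If this identity already holds in $\Phi$, then
$P^\sigma_{h'}\Phi=\delta_{h,h'}\Phi$.
\item[(c)] Every identity between fields which holds in $\Phi$ also holds in
$P_h^\sigma\Phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $a^\sigma\kappa^\sigma$ as in \eqref{galois}. In the term indexed by $S$,
property (3) allows us to move the factors in $S\cup\{0\}$ to the sheet $o$.
Summing over $S$ again, we obtain
\[
a^\sigma\kappa^\sigma=\sum_h(ha)^o\prod_{g\ne1}
\big((he_g)^o-(ge_g)^\sigma\big),
\]
where the two fields in each bracket share a variable. Put
\[
A_h=\sum_\nu\rho_\nu\Big(c_\nu^\sigma\prod_{g\ne1}
\big((he_g)^o-(ge_g)^\sigma\big)\Big).
\]
Then \eqref{one} gives
\begin{equation}\label{expand}
a^\sigma=\sum_h(ha)^oA_h .
\end{equation}
By Lemma~\ref{dedekind}, $A_h$ does not depend on the point $\zeta_0$.

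Define $P_h^\sigma\Phi$ by inserting $A_h$ into all functions of $\Phi$. This
could only create new poles where $z_j=z(\zeta_0)$. As the result is independent
of $\zeta_0$, there are none, and (1) holds. Properties (2)--(4) and (c) are
inherited from $\Phi$, because $A_h$ involves only the auxiliary variables and
$\zeta_0$ can be taken generic. Setting $a=\vac$ in \eqref{expand} gives
$\sum_hP_h^\sigma=1$, and (b) follows from \eqref{expand} and
Lemma~\ref{dedekind}.

To prove (a), extend \eqref{expand} to the tensor $b\otimes a$, and compare the
result with \eqref{expand} for $b$ alone:
\[
\sum_h(hb)^o(ha)^oA_h=b^\sigma a^\sigma=\sum_h(hb)^o\,a^\sigma A_h .
\]
Lemma~\ref{dedekind}, applied to the field $b$, gives
$\big((ha)^o-a^\sigma\big)A_h=0$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Let $\Sigma$ be the finite set consisting of the sheets $(i,1)$ and the sheets
$(1,\gamma)$ with $\gamma$ in a finite set of generators of $\Pi$.

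For a framed cover $C$, the framing at $x_i$ and our choice of sector determine a
lift $s_i\colon\Ut\to C$. Put $s_\sigma=s_i\circ\gamma$ for $\sigma=(i,\gamma)$.
Then $s_\sigma=h_\sigma^{-1}s_o$ for a unique $h_\sigma\in H$. The family
$\mathbf h(C)=(h_\sigma)_{\sigma\in\Sigma}$ determines the framed cover up to
isomorphism. In our trivialization, an invariant section of the dual vertex
algebra bundle is a linear family of functions $F_a$, $a\in V$, on the preimage
of $U$ in $C$, such that $F_{ha}\circ h=F_a$. These functions satisfy
\begin{equation}\label{equiv}
F_a\circ s_\sigma=F_{h_\sigma a}\circ s_o .
\end{equation}

Let $\phi\in\mc C_{V^H}(X,\mc F)$, and let $\Phi$ be its system. For
$\mathbf h\in H^\Sigma$ put
$\Phi_{\mathbf h}=\prod_{\sigma\in\Sigma}P^\sigma_{h_\sigma}\Phi$, with the
operators applied in a fixed order. Let $\phi_{\mathbf h}\in\mc F^*$ be the
component of $\Phi_{\mathbf h}$ with $k=0$. It depends linearly on $\phi$, and
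$\phi=\sum_{\mathbf h}\phi_{\mathbf h}$. By Lemma~\ref{proj}, in
$\Phi_{\mathbf h}$ we have
\begin{equation}\label{sheets}
a^\sigma=(h_\sigma a)^o\qquad\text{for all }a\in V,\ \sigma\in\Sigma .
\end{equation}

Suppose that $\Phi_{\mathbf h}\ne0$. Iterating \eqref{sheets}, we find for every
$\gamma\in\Pi$ an element $h_\gamma\in H$ with
$a^o(\gamma\zeta)=(h_\gamma a)^o(\zeta)$. It is unique by Lemma~\ref{dedekind},
so $h_{\gamma\gamma'}=h_{\gamma'}h_\gamma$. This defines an $H$--cover $C$ of
$X$, unramified over $U$, with a lift $s_o$. Put $s_i=h_{(i,1)}^{-1}s_o$. By (4),
the field $a^{(i,1)}$ has the same monodromy around $x_i$ as a $g_i$--twisted
vertex operator. By Lemma~\ref{dedekind} again, the monodromy generator at the
point of $C$ singled out by $s_i$ is $g_i$. Thus $C$ is a framed cover with
$\mathbf h(C)=\mathbf h$.

The one-point functions $\langle a^o(\zeta)\rangle_v$ of $\Phi_{\mathbf h}$
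descend to an equivariant family $F_a$ on $C$. By (1), these functions are
regular over $U$ and meromorphic over the $x_i$, and so they are rational. By
\eqref{sheets} and (4), the expansion of $F_a$ at the chosen point over $x_i$ is
$\langle\phi_{\mathbf h},\Y(a,t)v\rangle$. Hence
$\phi_{\mathbf h}\in\mc C_V(C,\mc F)$. This shows that the twisted blocks span
$\mc C_{V^H}(X,\mc F)$.

Finally, let $\phi\in\mc C_V(C,\mc F)$. Take a coefficient of a series $\Psi$
with respect to all variables except that of one field $a$. It is a finite sum of
polynomials in $z$ multiplied by the functions $F_a$ attached to $\phi$ and to
various vectors of $\mc F$. By \eqref{equiv}, the system of $\phi$ satisfies
\eqref{sheets} with $\mathbf h=\mathbf h(C)$. By Lemma~\ref{proj}(b), the linear
map $\phi\mapsto\phi_{\mathbf h(C')}$ is therefore the identity on
$\mc C_V(C,\mc F)$ if $C'=C$, and zero otherwise. So the sum is direct. \qed

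\begin{remark}
Simplicity cannot be omitted. Let $V'$ be a conformal vertex algebra with a
nonzero vacuum block on a curve of genus $g\ge1$. Let
$V=V'\otimes\C[\epsilon]/(\epsilon^2)$, with the involution
$\epsilon\mapsto-\epsilon$. The pull-back of this block under $V\to V'$ is a
twisted block for each of the $2^{2g}$ unramified double covers, so the sum is
not direct.
\end{remark}

\section{Example: Heisenberg vertex algebra}

\subsection{Vacuum blocks}

Take $m=1$, $g_1=1$ and $M_1=V$ in Theorem~\ref{main}. The framed covers are then
the unramified $H$--covers of $X$ with a chosen point over $x_1$. The action of
$H$ on $M_1$ permutes the summands by moving this point. Passing to invariants,
we obtain the following.

\begin{corollary}\label{vacuum}
Under the hypotheses of Theorem~\ref{main},
\[
\mc C_{V^H}(X,V^H)\cong\bigoplus_{C}\mc C_V(C,V)^{\on{Aut}(C)},
\]
where $C$ runs over the isomorphism classes of principal $H$--bundles on $X$, and
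$\on{Aut}(C)$ is the group of automorphisms of the bundle.
\end{corollary}

The corollary applies, for instance, to every finite group of conformal
automorphisms of a Heisenberg vertex algebra, of a simple affine vertex algebra
at any non-critical level, or of a tensor power of these.

\subsection{The even part of $\pi$}

Let $\pi$ be the Heisenberg vertex algebra of rank one, with the involution
$b_n\mapsto-b_n$, and let $\pi^+$ be its even part. Unramified double covers
$C\to X$ correspond to line bundles $\mc L$ with $\mc L^2\cong\mc O_X$. The odd
functions on the preimage of $X\setminus x_1$ are the sections of $\mc L$ over
$X\setminus x_1$. By Theorem 7.1 of \cite{FS}, and by its untwisted version in
\cite{FBZ} when $\mc L$ is trivial, $\mc C_\pi(C,\pi)$ is dual to the
coinvariants of the abelian Lie algebra $\Gamma(X\setminus x_1,\mc L)$ in $\pi$.

Filter $\pi$ by polynomial degree. Its associated graded is the symmetric algebra
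on the space of principal parts at $x_1$, and a section acts on it as
multiplication by its principal part. The only nonzero sections with no principal
part are the constants, for $\mc L$ trivial, and they act on $\pi$ by zero. Hence
the associated graded of the space of coinvariants is
$\on{Sym}H^1(X,\mc L)$. The group $\on{Aut}(C)=\Z/2\Z$ acts on it by parity.
Corollary~\ref{vacuum} now gives the following.

\begin{corollary}
For every connected smooth projective curve $X$,
\[
\mc C_{\pi^+}(X,\pi^+)\cong\bigoplus_{\mc L^2\cong\mc O_X}
\big(\on{Sym}^{\on{even}}H^1(X,\mc L)\big)^* .
\]
\end{corollary}

In genus one, the right hand side is the dual of the space of even polynomials in
one variable, together with three lines. This agrees with the classification in
\cite{DN}, by which the irreducible $\pi^+$--modules form a family parametrized
by $\C/\{\pm1\}$ together with three further modules.

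\end{document}
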